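\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Higher Order Nonlocal Cahn--Hilliard-Type Functionals with General Kernels and Degenerate Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Double-well energies perturbed by a convolution term acting on the derivatives of order $k\ge1$ are shown to $\Gamma$-converge to an anisotropic surface energy, with no lower bound on the kernel $J$ and no quadratic lower bound on the potential. If the potential is superquadratic or doubling at each well and at infinity, the result holds precisely when $0<\int J(h)(1\wedge|h|^2)\,dh<\infty$. For radial kernels, anisotropic Gagliardo kernels, and kernels with finite second moment, the wells may be arbitrary and the potential need not grow at infinity. In both cases a weak monotonicity condition at infinity is assumed.
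\end{abstract}

\section{Introduction}

The gradient theory of phase transitions assigns to an order parameter $u$ the energy $\int_\Omega(\e^{-1}W(u)+\e|\nabla u|^2)\,dx$, where $W$ vanishes at the two phases $\pm1$. Its $\Gamma$-limit as $\e\to0^+$ is a multiple of the area of the interface \cite{MM,Mo}. Perturbations of second order were treated in \cite{FMa}, those of arbitrary order in \cite{BDS,BDT}, and nonlocal perturbations acting on $u$ itself in \cite{AB,SV}.

Here the perturbation is both nonlocal and of higher order. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with Lipschitz boundary, let $k\ge1$, and fix any norm $|\cdot|$ on $k$-tensors. Let $J:\R^n\to[0,\infty)$ be even and measurable, and put $J_\e:=\e^{-n}J(\cdot/\e)$. We consider
\begin{equation}\label{F}
\F_\e(u):=\frac1\e\int_\Omega W(u)\,dx+\e^{2k-1}\int_\Omega\int_\Omega J_\e(x-y)|\nabla^ku(x)-\nabla^ku(y)|^2\,dxdy
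\end{equation}
for $u\in H^k_{\rm loc}(\Omega)$, and $\F_\e(u):=+\infty$ for all other measurable $u$.

Dal Maso, Fonseca, and Leoni \cite{DFL} computed the $\Gamma$-limit of \eqref{F} for $k=1$. Their kernels satisfy $\int J(h)(|h|\wedge|h|^2)\,dh<\infty$ and a uniform lower bound along every line through the origin. Their potentials are monotone on each side of the wells and outside $[-1,1]$, and satisfy
\begin{equation}\label{quad}
W(t)\ge c(|t|-1)^2\qquad\text{for all }t\in\R .
\end{equation}
Gagliardo seminorms of all orders were studied in dimension one by Solci \cite{So}. Very recently Braides and Picerni \cite{BP} obtained the $\Gamma$-limit in every dimension for $J(h)=\|h\|_*^{-n-2s}$, with $\|\cdot\|_*$ a norm, $0<s<1$, and $k\ge1$, under the hypotheses of \cite{DFL} on $W$. They also pointed out that the appropriate moment condition is $\int J(h)(1\wedge|h|^2)\,dh<\infty$.

The proofs in \cite{DFL,BP} rest on the interpolation inequality
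\begin{equation}\label{interp}
\e^{2k-1}\int_{\Omega'}|\nabla^ku|^2\,dx\le C\F_\e(u),\qquad\Omega'\Subset\Omega,
\end{equation}
which controls the long-range interactions. This inequality fails as soon as $W(1+t)=o(t^2)$: take $u=1+\alpha\sin(\lambda x_1/\e)$ with $\e\ll\lambda$, and let $\alpha\to0$ and then $\lambda\to0$. We shall work without it. Our basic hypotheses are that $W:\R\to[0,\infty)$ is continuous and
\begin{gather}
W^{-1}(\{0\})=\{-1,1\},\qquad\liminf_{|t|\to\infty}W(t)>0,\label{W1}\\
W(\lambda t)\le C(1+W(t))\qquad\text{for all }t\in\R,\ \lambda\in[0,1],\label{W2}\\
0<\int_{\R^n}J(h)(1\wedge|h|^2)\,dh<\infty .\label{J}
\end{gather}
Condition \eqref{W2} concerns only large values of $t$. It holds if $W$ is bounded, or monotone outside $[-1,1]$ as in \cite{DFL,BP}. A similar condition appears in \cite{BDT}.

\begin{theorem}[Compactness]\label{thm:comp}
Assume \eqref{W1} and let $\e_j\to0^+$.
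\begin{enumerate}
\item[(i)] Let $J$ be nonzero on a set of positive measure. If $M:=\sup_j\F_{\e_j}(u_j)<\infty$, then a subsequence of $\{u_j\}$ converges in measure to some $u\in BV(\Omega;\{-1,1\})$, whose jump set satisfies $\HH(S_u)\le CM$. If $W(t)\ge ct^2$ for large $|t|$, the convergence is in $L^2(\Omega)$.
\item[(ii)] Let $\int J(h)(1\wedge|h|^2)\,dh=\infty$ and $B_{3r}(x_0)\subset\Omega$. Then $\F_{\e_j}(u_j)\to\infty$ whenever $u_j\to2\cdot1_{B_r(x_0)}-1$ in measure.
\end{enumerate}
\end{theorem}

If $J=0$, every measurable function with values $\pm1$ is a limit of smooth functions with vanishing energy. Thus \eqref{J} is necessary for the limit to be a finite, nontrivial surface energy.

To describe the limit, complete $\nu\in\mathbb S^{n-1}$ to an orthonormal basis $\nu_1,\dots,\nu_n=\nu$. Let $X^\nu$ be the set of all $v\in H^k_{\rm loc}(\R^n)$ that are $T$-periodic in the directions $\nu_1,\dots,\nu_{n-1}$ for some $T>0$, and equal $\pm1$ when $\pm x\cdot\nu$ is large. With $V_T:=\{x:|x\cdot\nu_i|<T/2\text{ for }i<n\}$, set
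\begin{equation}\label{psi}
\begin{gathered}
E(v):=T^{1-n}\int_{V_T}\Big(W(v(x))+\int_{\R^n}J(h)|\nabla^kv(x+h)-\nabla^kv(x)|^2dh\Big)dx,\\
\psi(\nu):=\inf_{v\in X^\nu}E(v).
\end{gathered}
\end{equation}
Since $T$ may be replaced by any multiple, for $k=1$ this is the cell formula of \cite{DFL} after rescaling. Let
\[
\F(u):=\int_{S_u}\psi(\nu_u)\,d\HH\quad\text{if }u\in BV(\Omega;\{-1,1\}),\qquad\F(u):=+\infty\quad\text{otherwise},
\]
where the normal $\nu_u$ points into $\{u=1\}$.

We call $W$ \emph{regular at the well} $a=\pm1$ if one of the two conditions
\begin{align}
&W(a+t)\ge ct^2&&\text{(superquadratic case)},\label{sq}\\
&W(a+s)\le CW(a+t)\quad\text{whenever }|s|\le2|t|&&\text{(doubling case)}\label{db}
\end{align}
holds for all small $|s|,|t|$. We call $W$ \emph{regular at infinity} if one of them holds with $a=0$ for all large $|s|,|t|$. Wells of any finite order are regular. Potentials that are bounded, or comparable to a power of $|t|$, are regular at infinity.

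\begin{theorem}[$\Gamma$-Limit]\label{thm:main}
Assume \eqref{W1}--\eqref{J} and one of the following conditions:
\begin{enumerate}
\item[(A)] $\int J(h)(1\wedge|h|^2|\xi|^2)\,dh\le C\int J(h)(1-\cos(h\cdot\xi))\,dh$ for all $|\xi|\le1$;
\item[(B)] $W$ is regular at $-1$, at $1$, and at infinity;
\item[(C)] $\int_{\{|h|>1\}}J(h)|h|\,dh<\infty$, and $W(t)\ge ct^2$ for large $|t|$.
\end{enumerate}
Then for every $\e_j\to0^+$ the functionals $\F_{\e_j}$ $\Gamma$-converge to $\F$, both in measure and in $L^2(\Omega)$. The function $\psi$ is positive and independent of the choice of $\nu_1,\dots,\nu_{n-1}$, and its positively $1$-homogeneous extension is convex.
\end{theorem}

Case (B) contains the $\Gamma$-convergence theorems of \cite{DFL,BP}. It imposes nothing on $J$ beyond \eqref{J}, so together with Theorem \ref{thm:comp} it characterizes the admissible kernels. Case (A) imposes nothing on $W$ beyond \eqref{W1} and \eqref{W2}. It covers all radial kernels, all kernels with finite second moment, and the anisotropic Gagliardo kernels of \cite{BP} (Remark \ref{rem:A}). Case (C) allows arbitrary wells for all kernels of \cite{DFL}.

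We do not know whether the alternative (A)--(C) can be dropped altogether. Without it, the lower and upper $\Gamma$-limits are still comparable to $\HH(S_u)$ (Remark \ref{rem:end}).

We first restrict the interactions to distances below $R\e$, as is customary for convolution functionals \cite{AABPT}. The main difficulty is to recover $\psi$ as $R\to\infty$ without \eqref{interp}. We show that an almost optimal cell competitor can be replaced by one whose $k$-th gradient is bounded in $L^2$ uniformly in $R$. In cases (A) and (C) this is done by cutting along a suitable surface. In case (B) we subtract the low frequencies by means of a nonlinear median filter.

Section \ref{s:pre} contains the local estimates, and Section \ref{s:comp} the proof of Theorem \ref{thm:comp}. Section \ref{s:trunc} deals with the limit $R\to\infty$ and is the only place where (A)--(C) enter. Boundary values are adjusted in Section \ref{s:mod}. The two inequalities of $\Gamma$-convergence are proved in Sections \ref{s:inf} and \ref{s:sup}, following the general scheme of \cite{DFL}.

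\section{Preliminaries}\label{s:pre}

We write $\Delta_hg:=g(\cdot+h)-g$ and $(A)^r:=\{x:\dist(x,A)<r\}$, and $\PP_k$ denotes the polynomials of degree at most $k$. Fix an even $\theta\in C_c^\infty(B_1)$ with $\theta\ge0$ and $\int\theta=1$, and put $\theta_\ell:=\ell^{-n}\theta(\cdot/\ell)$. Constants $c,C$ depend only on the fixed data, unless a subscript indicates otherwise. For $\ell\ge1$ let
\[
|g|_{k,\ell}^2:=\sum_{j=0}^k\ell^{2(j-k)}|\nabla^jg|^2,\quad|g|_k:=|g|_{k,1},\quad\beta(\ell):=\int J(h)\Big(1\wedge\frac{|h|^2}{\ell^2}\Big)dh .
\]
Under \eqref{J}, $\beta(\ell)$ decreases to $0$, while $\ell^2\beta(\ell)$ is nondecreasing. Set $\omega(\eta):=\max\{W(t):||t|-1|\le\eta\}$. By \eqref{W2},
\begin{equation}\label{Wconv}
W(v)\le C_K(1+W(u))\quad\text{if $v$ lies in the convex hull of }\{u\}\cup[-K,K].
\end{equation}

For $g\ge0$, Fubini's theorem gives
\begin{equation}\label{fub}
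\int_Ag\le\int_{(A)^r}\Big(\fint_{B_r(x)}g\Big)dx,\qquad\int_A\Big(\fint_{B_r(x)}g\Big)dx\le\int_{(A)^r}g .
\end{equation}
If $\int_{B_r(x)}g\ge\lambda$ for all $x\in A$, then $\int_{B_{r+r'}(y)}1_{(A)^r}g\ge\lambda$ for $y\in(A)^{r'}$, and so
\begin{equation}\label{cheb}
|(A)^{r'}|\le\lambda^{-1}|B_{r+r'}|\int_{(A)^r}g .
\end{equation}
We also recall that, for a ball $B$ and $P\in\PP_k$,
\begin{equation}\label{remez}
\|P\|_{L^2(B)}\le C\|P\|_{L^2(S)}\qquad\text{if }S\subset B,\ |S|\ge|B|/2 .
\end{equation}

Let $\varphi:\R^n\to[0,1]$ be smooth, with $|\nabla^j\varphi|\le C\ell^{-j}$ for $j\le k+1$. Put $\Sigma:=\supp\nabla\varphi$ and $\varphi_h:=\varphi\wedge\varphi(\cdot+h)$. For $g\in H^k_{\rm loc}$ and any $f$, writing $\tilde f:=1_{\{\varphi>0\}}f$, we have
\begin{gather}
\nabla^k(\varphi g)=\varphi\nabla^kg+q,\qquad|q|+\ell|\nabla q|\le C1_\Sigma|g|_{k,\ell},\label{leib}\\
|\Delta_h(\varphi f)-\varphi_h\Delta_hf|\le|\Delta_h\varphi|\,\big(|\tilde f|+|\tilde f(\cdot+h)|\big).\label{comm}
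\end{gather}
Consequently
\begin{equation}\label{prod}
\int_A|\Delta_h\nabla^k(\varphi g)|^2\le3\int_A\varphi^2|\Delta_h\nabla^kg|^2+C\frac{|h|^2}{\ell^2}\int_{(A)^{2|h|}\cap(\Sigma)^{2|h|}}|g|_{k,\ell}^2 .
\end{equation}

We work at the scale of the transition layer, with the densities
\[
e_R(u)(x):=W(u(x))+\int_{B_R}J(h)|\Delta_h\nabla^ku(x)|^2\,dh .
\]
If $U:=u(\e\,\cdot)$ and $(A)^R\subset\Omega/\e$, then $\e^{n-1}\int_Ae_R(U)\le\F_\e(u)$.

Fix $r_0\ge1$ such that $K:=(J\wedge1)1_{B_{r_0}}$ is not a.e.\ zero. The next three lemmas use only this and \eqref{W1}. They are local: the functions need only be defined where the right-hand sides require it.

\begin{lemma}\label{lem:poinc}
For $f\in L^2_{\rm loc}$, every ball $B$ of radius $10$, and every measurable set $A$,
\begin{gather}
\int_B\Big|f-\fint_Bf\Big|^2\le C\int_B\int_{B_{r_0}}J(h)|\Delta_hf|^2\,dhdx,\label{poinc}\\
\int_A\big(|f-f*\theta|^2+|\nabla(f*\theta)|^2\big)\le C\int_{(A)^{11}}\int_{B_{r_0}}J(h)|\Delta_hf|^2\,dhdx.\label{poinc2}
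\end{gather}
\end{lemma}

\begin{proof}
We use the standard device of convolving the kernel with itself. The function $K*K$ is continuous and positive at $0$, so $K*K\ge c$ on some ball $B_\delta$. Integrate
\[
(K*K)(x-y)|f(x)-f(y)|^2\le2\!\int\!K(z-x)K(z-y)\big(|f(z)-f(x)|^2+|f(z)-f(y)|^2\big)dz
\]
over $B\times B$. With $I(h):=\int_{B\cap(B-h)}|\Delta_hf|^2$, this bounds $\int_{B_\delta}I$ by the right-hand side of \eqref{poinc}. Since $B$ is convex, $I(Nh)\le N^2I(h)$ for $N\in\mathbb N$. Hence the same bound holds for $\int_{B_{20}}I$, which gives \eqref{poinc}. Then \eqref{poinc2} follows from \eqref{fub}.
\end{proof}

Given $u\in H^k_{\rm loc}$ with $e:=e_{r_0}(u)\in L^1_{\rm loc}$, define
\[
e^*(x):=\int_{B_{10}(x)}e,\qquad\chi:=(\sgn(u*\theta))*\theta .
\]

\begin{lemma}\label{lem:rigid}
For every $x$ there is $P\in\PP_k$ with
\begin{equation}\label{poly}
\int_{B_{10}(x)}|u-P|_k^2\le Ce^*(x).
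\end{equation}
Moreover, there is $c_0>0$ with the following property. If $e^*(x)<c_0$, then $\chi$ equals a constant $a\in\{-1,1\}$ on $B_8(x)$, and for every $\eta>0$
\[
\int_{B_{10}(x)}|u-a|_k^2\le1\wedge(\eta+C_\eta e^*(x)),\qquad\int_{B_{10}(x)\cap\{|u-a|>\eta\}}|u-a|^2\le C_\eta e^*(x).
\]
\end{lemma}

\begin{proof}
Estimate \eqref{poly} follows from \eqref{poinc} for $\nabla^ku$ and the usual Poincar\'e inequality.

Suppose that $e^*(x)\to0$ along a sequence of functions. By \eqref{W1} and \eqref{poly}, $P^2-1\to0$ in measure on $B_{10}(x)$, hence uniformly. So for every $\eta>0$ there is $\delta_\eta>0$ such that $e^*(x)<\delta_\eta$ implies $|P-a|\le\eta/2$ on $B_{10}(x)$ and $\int_{B_{10}(x)}|u-a|^2_k\le\eta$, for some $a=\pm1$.

Take $c_0:=\delta_{\eta_0}$, with $\eta_0\le1$ so small that $|u*\theta-a|<1$ on $B_9(x)$. It suffices to consider $\eta\le\eta_0$. If $e^*(x)<\delta_\eta$, both estimates hold, because $|u-a|\le2|u-P|$ on $\{|u-a|>\eta\}$. If $\delta_\eta\le e^*(x)<c_0$, both integrals are at most $1\le e^*(x)/\delta_\eta$.
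\end{proof}

We split $u$ into a phase function, a locally bounded part, and a part with small support. With $Y:=\{e^*\ge c_0\}$ and $\zeta:=1_{(Y)^3}*\theta$, let
\begin{equation}\label{dec}
u=\chi+w+b,\qquad w:=(1-\zeta)(u-\chi),\qquad b:=\zeta(u-\chi).
\end{equation}
Then $w=0$ on $(Y)^2$ and $b=0$ outside $(Y)^4$. Also $|\chi|=1$ outside $Y$, and $|\nabla^j\chi|\le C1_Y$ for $1\le j\le k+1$. If $0\le\Phi\le\varphi\le1$, then $\varphi(\chi+w)+(1-\varphi)a+\Phi b$ is a convex combination of $u$, $\chi$, and $a$. Thus \eqref{Wconv} applies to it when $|a|\le1$.

\begin{lemma}\label{lem:dec}
For every measurable set $A$, all $r,\eta>0$, and all $h\in\R^n$,
\begin{gather}
|A\cap(Y)^r|\le C_r\int_{(A)^{r+10}}e,\label{D1}\\
\int_A|w|_k^2\le C|(A)^1|,\qquad\int_A|w|_k^2\le\eta|(A)^1|+C_\eta\int_{(A)^{11}}e,\label{D2}\\
\int_{\{|u-\chi|>\eta\}\cap A\setminus(Y)^2}|u-\chi|^2\le C_\eta\int_{(A)^{11}}e,\label{D3}\\
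\int_A\big(|\Delta_h\nabla^kb|^2+|\Delta_h\nabla^kw|^2\big)\le C\int_A|\Delta_h\nabla^ku|^2+C(1\wedge|h|^2)\int_{(A)^{|h|+30}}e.\label{D4}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int_{B_{r+10}(x)}e\ge c_0$ for $x\in(Y)^r$. So \eqref{D1}--\eqref{D3} follow from Lemma \ref{lem:rigid} and \eqref{fub}.

The integral $\int_A|\Delta_h\nabla^k\chi|^2$ is bounded by the last term of \eqref{D4}, so it remains to treat $b$. For $|h|\le1$ apply \eqref{prod} to $\zeta(u-\chi)$. Here $\Sigma\subset(Y)^5\setminus Y$, so by Lemma \ref{lem:rigid} the last integral in \eqref{prod} is at most $C|(A)^3\cap(Y)^8|$.

For $|h|>1$, the function $\Delta_h\nabla^kb$ vanishes a.e.\ outside $S:=(Y)^4\cup((Y)^4-h)$. On $S$ write $b=u-(\chi+w)$. By \eqref{D2},
\[
\int_{A\cap S}|\Delta_h\nabla^k(\chi+w)|^2\le C|(A\cap S)^1|\le C|(A)^{|h|+1}\cap(Y)^5| .
\]
In both cases \eqref{D1} concludes the proof.
\end{proof}

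Finally, let $m_R(\xi):=\int_{B_R}J(h)(1-\cos(h\cdot\xi))\,dh$ and $m:=m_\infty$. The function $\int K(h)(1-\cos(h\cdot\xi))\,dh$ is positive for $\xi\neq0$, has positive definite Hessian at $0$, and tends to $\int K$ at infinity. Therefore
\begin{equation}\label{symb}
m_R(\xi)\ge c(1\wedge|\xi|^2)\qquad\text{for }R\ge r_0 .
\end{equation}

\begin{remark}\label{rem:A}
Assume \eqref{J}. By \eqref{symb}, condition (A) holds if $\int J(h)|h|^2dh<\infty$. It also holds if, outside a ball, $J$ is comparable to a nonzero product $J_1(h/|h|)J_2(|h|)$. Indeed, since $n\ge2$, the Fourier transform of the measure $J_1\HH$ on the sphere vanishes at infinity. As above, this gives
\[
\int_{\mathbb S^{n-1}}J_1(z)(1-\cos(z\cdot\xi))\,d\HH(z)\ge c(1\wedge|\xi|^2).
\]
Now use polar coordinates outside the ball, and \eqref{symb} inside it.
\end{remark}

\section{Compactness and necessity of the kernel condition}\label{s:comp}

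\begin{proof}[Proof of Theorem \ref{thm:comp}(i)]
Let $\chi_j$ be the phase function of $u_j(\e_j\,\cdot)$, and set $\tilde\chi_j:=\chi_j(\cdot/\e_j)$. Let $\Omega'\Subset\Omega$. For large $j$, \eqref{D1} and \eqref{D3} give $\int_{\Omega'}|\nabla\tilde\chi_j|\le CM$ and
\[
|\Omega'\cap\{|\tilde\chi_j|\ne1\}|+|\Omega'\cap\{|u_j-\tilde\chi_j|>\eta\}|\le C_\eta M\e_j,
\]
with constants independent of $\Omega'$. The first assertion follows from compactness in $BV$ and a diagonal argument. If $W(t)\ge ct^2$ for $|t|>t_0$, then $\int_{\{|u_j|>t_0\}}u_j^2\le CM\e_j$, and the convergence is in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(ii)]
Let $x_0=0$, and suppose that the energies are bounded along a subsequence. Constants may depend on this bound and on $r$. Put $U:=u_j(\e_j\,\cdot)$, $T:=r/\e_j$, and
\[
I_j(h):=T^{1-n}\int_{B_{3T}\cap(B_{3T}-h)}|\Delta_h\nabla^kU|^2 ,
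\]
so that $\int JI_j\,dh\le C$. We claim that $\liminf_jI_j(h)\ge c$ for all sufficiently large $|h|$. Since $I_j(Nh)\le N^2I_j(h)$, the claim yields $\liminf_jI_j(h)\ge c(1\wedge|h|^2)$ for all $h$. Fatou's lemma then contradicts the hypothesis on $J$.

Fix $h$. For $y\perp h$ with $|y|<T/2$, let $U_y(t):=U(y+th/|h|)$, $0<t<2T$. By \eqref{W1} and the convergence in measure, there is $d\ge1$, independent of $h$, such that for large $j$ at least half of these $y$ have the following properties:
\begin{itemize}
\item $U_y\in H^k_{\rm loc}$, and $S_y:=\{||U_y|-1|>1/8\}$ has length at most $d$;
\item $U_y>0$ on nine tenths of $(0,T/2)$, and $U_y<0$ on nine tenths of $(3T/2,2T)$.
\end{itemize}
Let $|h|\ge5d$, and consider the progressions $(t+|h|\mathbb Z)\cap(0,2T)$, $0\le t<|h|$. For large $j$, at most one fifth of them contain no point where $U_y>0$, at most one fifth contain no point where $U_y<0$, and at most one fifth meet $S_y$. Choose one of the others.

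The continuous function $g:=U_y(\cdot+|h|)-U_y$ satisfies $|g|\ge7/4$ at some point of this progression. It cannot satisfy $|g|>1$ everywhere, for then $U_y$ would change by more than $3$ in three steps. Hence $|g(t_0)|=1$ for some $t_0$. On the other hand, $\dist(g,\{0,\pm2\})\le1/4$ outside a set of length $2d$.

Let $I\ni t_0$ be an interval of length $\Lambda\ge4d$ in the domain of $g$. If $\int_I|g^{(k)}|^2\le\Lambda^{1-2k}/64$, then $|g-P|\le1/8$ on $I$ for a Taylor polynomial $P$ of degree less than $k$. As $|P|\le3$ on half of $I$, we have $|P'|\le C/\Lambda$ on $I$. Thus $|g-g(t_0)|\le1/2$ on an interval of length $c\Lambda$. This is impossible if $\Lambda$ is fixed with $c\Lambda>2d$. Therefore $\int|g^{(k)}|^2\ge c$, and integration in $y$ proves the claim.
\end{proof}

\section{Truncation of the kernel in the cell formula}\label{s:trunc}

From now on we assume \eqref{W1}--\eqref{J}. Fix $\nu_1,\dots,\nu_n=\nu$. For functions and sets that are $T$-periodic in the directions $\nu_1,\dots,\nu_{n-1}$, write
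\begin{gather*}
\av g:=T^{1-n}\int_{V_T}g,\qquad\av A:=\av{1_A},\qquad\|g\|^2:=\av{|g|^2},\\
[f]_R^2:=\int_{B_R}J(h)\|\Delta_hf\|^2\,dh .
\end{gather*}
The integrated estimates of Section \ref{s:pre} were derived from local ones by Fubini's theorem and translation invariance. So they hold for periodic sets, with $\av\cdot$ in place of the integral. Let
\[
E_R(u):=\av{e_R(u)},\qquad\psi_R(\nu):=\inf_{X^\nu}E_R,\qquad\psi_*(\nu):=\sup_R\psi_R(\nu).
\]
Testing with $\bar u^\nu:=\sgn(x\cdot\nu)*\theta$ gives $\psi_*(\nu)\le\psi(\nu)\le C$. We drop $\nu$ from the notation.

\begin{theorem}\label{thm:trunc}
In each of the cases (A), (B), (C) we have $\psi_*=\psi$.
\end{theorem}

Since $E(v)\le E_R(v)+4\beta(R)\|\nabla^kv\|^2$, it is enough to prove the following. For every small $\sigma>0$ and all sufficiently large $R$ there is $v\in X$ with
\begin{equation}\label{goal}
E_R(v)\le\psi_*+C\sqrt\sigma,\qquad\|\nabla^kv\|\le C_\sigma .
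\end{equation}

In the rest of the section $R\ge r_0$, $u\in X$ satisfies $E_R(u)\le\psi+1$, and $u$ is decomposed as in \eqref{dec}. All constants, and all terms $o(\cdot)$, are uniform in $R$, $u$, and the period. By Lemma \ref{lem:dec},
\begin{equation}\label{bounds}
\av{(Y)^r}\le C_r,\qquad[\nabla^kw]_R+[\nabla^kb]_R\le C .
\end{equation}
If $W$ is superquadratic at infinity, \eqref{poly} gives $\int_{B_{10}(x)}|u|_k^2\le C(1+e^*(x))$. Hence
\begin{equation}\label{bquad}
\av{|b|_k^2}\le C\qquad\text{if }W(t)\ge ct^2\text{ for large }|t|.
\end{equation}

For periodic $f$ with $\|f\|<\infty$, let $\mu_f$ be the measure $|\hat f|^2$ given by Plancherel's theorem on the period cylinder, normalized like $\av\cdot$. Then $[f]_R^2$ is comparable to $\int m_R\,d\mu_f$. Define
\begin{gather*}
H_\ell(g):=\int(1\wedge\ell^4|\xi|^4)\,d\mu_{\nabla^kg},\qquad
\kappa_R(\ell,L):=\int_{B_R}J(h)\Big(1\wedge\frac{|h|}\ell\Big)\Big(1\wedge\frac{|h|}L\Big)dh,\\
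F_\ell:=\{x:|B_\ell(x)\cap(Y)^4|>|B_\ell|/4\}.
\end{gather*}
Note that $\kappa_R(1,L)\le\beta(\sqrt L)$, and $\kappa_R(\ell,L)\le\beta(\ell)$ for $\ell\le L$.

The norm $\|\nabla^ku\|$ can be large for two reasons: small oscillations far from the interface, and large values of $u$ near $F_\ell$. The next proposition cuts away both regions.

\begin{proposition}\label{prop:cut}
For every small $\sigma>0$ there are $C_\sigma,L_\sigma$ with the following property. Let $L\ge L_\sigma$ and $\ell:=\sigma L$. Then there exist a periodic set $A$ and $v\in X$ such that
\begin{gather}
\av{(A)^{2L}}\le C_\sigma L,\qquad A\cap(F_\ell)^L=\emptyset,\qquad\|\nabla^kv\|\le C_\sigma L,\label{cut1}\\
E_R(v)\le\av{1_Ae_R(u)}+C(\mathcal E+\sqrt{\mathcal E}),\label{cut2}
\end{gather}
where
\[
\mathcal E:=\sigma+\kappa_R(1,L)\|1_A\nabla^kw\|^2+\kappa_R(\ell,L)\av{1_A|b|_{k,\ell}^2}.
\]
Moreover, $\av{1_A|w|_k^2}=o(L)$ as $L\to\infty$ with $\sigma$ fixed, and
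\begin{equation}\label{cut3}
\|1_A\nabla^kw\|^2\le CH_{\sqrt L}(w)+C_\sigma,\qquad\av{1_A|b|^2_{k,\ell}}\le CH_\ell(b)\le C\ell^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the set $A$.} Write $F:=F_\ell$, and consider the closed set
\[
Z:=\{x:|B_{6L}(x)\cap(Y)^4|\ge\ell^{n-1}\}.
\]
For large $L$ we have $(F)^{5L}\subset Z$. By \eqref{cheb} and \eqref{bounds}, $\av{(Z)^{6L}}\le C_\sigma L$ and $\av{(F)^{5L}}\le C_\sigma$.

Let $x\notin Z$ and $d(x):=|B_L(x)\cap Y|<\ell^{n-1}$. Then $\int_{B_L(x)}|\nabla\chi|\le Cd(x)$. The coarea formula and the relative isoperimetric inequality give $\varsigma(x)\in\{-1,1\}$ with
\begin{equation}\label{iso}
|\{\chi\ne\varsigma(x)\}\cap B_L(x)|\le d(x)+Cd(x)^{\frac n{n-1}}\le C\ell\,d(x).
\end{equation}
For small $\sigma$ this is less than $|B_L|/4$. Hence $\varsigma(x)=\sgn\int_{B_L(x)}\chi$ is periodic and locally constant outside $Z$. It equals $\pm1$ when $\pm x\cdot\nu$ is large, so $Z\neq\emptyset$. If $y\notin(Z)^L$, then $\varsigma$ is constant on $B_L(y)$. Integrating \eqref{iso} over $x\notin Z$, we therefore get
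\[
\av{\{\chi\ne\varsigma\}\setminus(Z)^L}\le C\ell\av Y\le C\sigma L .
\]

Set $\varsigma:=1$ on $(F)^{5L}$, and define
\[
\rho:=\max\{\dist(\cdot,Z),\,5L-\dist(\cdot,F)\},\qquad A:=\{\rho<4L\},\qquad\Lambda:=\{L<\rho<4L\}.
\]
The function $\rho$ is $1$-Lipschitz, and $\varsigma$ is locally constant on $\{\rho>0\}$. The first two assertions in \eqref{cut1} hold. By \eqref{D2}, $\av{1_A|w|^2_k}\le\eta C_\sigma L+C_\eta$ for every $\eta$, so this quantity is $o(L)$. Hence, for large $L$,
\begin{equation}\label{layer}
\av{\Lambda\cap\{\chi\ne\varsigma\}}+\av{1_\Lambda|\chi+w-\varsigma|_k^2}\le C\sigma L .
\end{equation}

\textbf{Step 2: proof of \eqref{cut3}.} As $\theta$ is even, $|1-\hat\theta(\xi)|+|\xi|^2|\hat\theta(\xi)|\le C(1\wedge|\xi|^2)$. Thus $\|\nabla^k(w-w*\theta_{\sqrt L})\|^2\le CH_{\sqrt L}(w)$, while $|\nabla^k(w*\theta_{\sqrt L})|^2\le C/L$ by \eqref{D2}. This gives the first estimate.

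Let $x\in(A)^\ell$. Then $x\notin F$, so $b$ and its derivatives vanish on three quarters of $B:=B_\ell(x)$. With $f:=\nabla^kb$, the Poincar\'e inequality and \eqref{remez} give
\[
\int_B|b|^2_{k,\ell}\le C\int_B|f|^2\le C\!\inf_{P\text{ affine}}\int_B|f-P|^2\le C\int_B\big(|f-f*\theta_\ell|^2+\ell^4|\nabla^2(f*\theta_\ell)|^2\big).
\]
By \eqref{fub} we obtain $\av{1_A|b|^2_{k,\ell}}\le CH_\ell(b)$. Finally, $H_\ell(b)\le C\ell^2$ by \eqref{symb} and \eqref{bounds}.

\textbf{Step 3: the cut.} For $t\in(2L,3L)$ let
\[
\varphi:=1_{\{\rho<t\}}*\theta,\qquad\Phi:=1_{\{\rho<t-2\ell\}}*\theta_\ell,\qquad v:=\varphi(\chi+w)+(1-\varphi)\varsigma+\Phi b .
\]
Then $\Phi\le\varphi\le1_A$ and $v\in X$. By \eqref{leib},
\[
\nabla^kv=\varphi\nabla^k(\chi+w)+\Phi\nabla^kb+q+q',
\]
where
\[
|q|+|\nabla q|\le C1_{\{|\rho-t|\le1\}}|\chi+w-\varsigma|_k,\qquad|q'|+\ell|\nabla q'|\le C1_{\{|\rho-t|\le3\ell\}}|b|_{k,\ell}.
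\]
In particular $\|\nabla^kv\|\le C_\sigma L$.

We choose $t$ by De Giorgi's averaging argument, and denote the mean over $t$ by a bar. Since $\rho$ is $1$-Lipschitz, $\overline{|\Delta_h\varphi|}$ and $\overline{|\Delta_h\Phi|}$ are at most $1\wedge(|h|/L)$. Hence, at every point,
\[
\overline{|\Delta_h\varphi|^2}\le C(1\wedge|h|)\Big(1\wedge\frac{|h|}L\Big),\qquad\overline{|\Delta_h\Phi|^2}\le C\Big(1\wedge\frac{|h|}\ell\Big)\Big(1\wedge\frac{|h|}L\Big).
\]
We have $\varphi_h(x)=\Phi_h(x)$ unless $\max\{\rho(x),\rho(x+h)\}\in(t-3\ell,t+1)$. So $\overline{|\varphi_h-\Phi_h|^2}\le4\sigma$. By \eqref{layer}, $\overline{[q]_R^2}\le C\sigma$. Furthermore,
\[
\overline{[q']_R^2}\le C\frac\ell L\av{1_A|b|^2_{k,\ell}}\int_{B_R}J(h)\Big(1\wedge\frac{|h|^2}{\ell^2}\Big)dh\le C\kappa_R(\ell,L)\av{1_A|b|^2_{k,\ell}} .
\]
For large $L$ we also have $\kappa_R(1,L)\|\nabla^k\chi\|^2\le\sigma$. Combining these bounds with \eqref{comm} and \eqref{bounds}, we obtain
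\begin{equation}\label{errJ}
\int_{B_R}J(h)\overline{\|\Delta_h\nabla^kv-\varphi_h\Delta_h\nabla^ku\|^2}\,dh\le C\mathcal E .
\end{equation}

For the potential, $W(v)\le1_AW(u)$ except on two sets. The first is $\{|\rho-t|\le3\ell\}\cap(Y)^4$, where $W(v)\le C(1+W(u))$. The second is $\{|\rho-t|\le1\}\setminus(Y)^4$, where $v=\varsigma+\varphi(u-\varsigma)$ and so
\[
W(v)\le\omega(\eta)+C\big(W(u)+1_{\{\chi\ne\varsigma\}}+1_{\{|u-\chi|>\eta\}}\big).
\]
By \eqref{bounds}, \eqref{layer}, and \eqref{D3}, the mean contribution of these two sets is at most $C\sigma+C_\sigma\omega(\eta)+C_\eta/L$. This is at most $C\sigma$ if we take $\eta$ small and then $L$ large. Choose $t$ for which the sum of this contribution and the error in \eqref{errJ} is at most $C\mathcal E$. Since $\varphi_h\le1_A$, the triangle inequality gives \eqref{cut2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc} in cases (A) and (C)]
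Given $R$, choose $u\in X$ with $E_R(u)\le\psi_*+\sigma$. By Proposition \ref{prop:cut}, \eqref{goal} holds if $\mathcal E\le C\sigma$ for some $L\ge L_\sigma$ that is bounded independently of $R$.

In case (C) we have $\kappa_R(1,L)\le C/L$ and $\|1_A\nabla^kw\|^2=o(L)$. By \eqref{bquad}, the last term of $\mathcal E$ is at most $C\beta(\sigma L)$. So every large $L$ will do.

Now assume (A), which reads $\beta(1/|\xi|)\le Cm(\xi)$ for $0<|\xi|\le1$. Call $1\le\ell_1<\dots<\ell_N$ \emph{lacunary} if $\ell_{i+1}\ge2\ell_i$ and $\beta(\ell_{i+1})\le\beta(\ell_i)/2$. For such a sequence,
\[
S(\xi):=\sum_{i=1}^N\beta(\ell_i)(1\wedge\ell_i^4|\xi|^4)\le Cm(\xi),
\]
with $C$ independent of the sequence. For $|\xi|\ge1$ this follows from \eqref{symb}. For $|\xi|<1$, the terms with $\ell_i|\xi|\ge1$ add up to at most $2\beta(1/|\xi|)$. Each remaining term is at most $\ell_i^2|\xi|^2\beta(1/|\xi|)$, because $\ell^2\beta(\ell)$ is nondecreasing.

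For a fixed sequence, $S(\xi)\le|\xi|^2\le Cm_R(\xi)$ in a neighborhood of $0$. Outside this neighborhood, $m\le m_R+2\beta(R)\le2m_R$ for large $R$, by \eqref{symb}. Hence $S\le Cm_R$ for large $R$, and \eqref{bounds} yields
\begin{equation}\label{lac}
\sum_{i=1}^N\beta(\ell_i)\big(H_{\ell_i}(w)+H_{\ell_i}(b)\big)\le C .
\end{equation}

Fix $N\ge1/\sigma$ and $L_\sigma\le L_1<\dots<L_N$ such that $\{\sqrt{L_i}\}$ and $\{\sigma L_i\}$ are lacunary and $C_\sigma\beta(\sqrt{L_1})\le\sigma$. For large $R$, \eqref{cut3} and \eqref{lac} show that the $N$ corresponding values of $\mathcal E$ add up to at most $2N\sigma+C$. One of them is therefore at most $C\sigma$.
\end{proof}

For a general kernel the error $\mathcal E$ need not be small, and we use a filter instead of a cut. It is a polynomial variant of the median convolutions used, for instance, in \cite{HKT}. We make it Lipschitz continuous in order to apply a familiar principle of nonlinear interpolation (cf.\ \cite{Ta}): a Lipschitz map that commutes with translations preserves bounds on finite differences.

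\begin{lemma}[Median filter]\label{lem:med}
For every $\ell\ge1$ there is a map $\M_\ell:L^2_{\rm loc}(\R^n)\to C^\infty(\R^n)$ that commutes with translations, satisfies $\M_\ell(g+P)=\M_\ell g+P$ for $P\in\PP_k$, and has the following properties. The constants do not depend on $\ell$.
\begin{enumerate}
\item[(i)] $\M_\ell g(x)=0$ if $|\{g\ne0\}\cap B_\ell(y)|\le|B_\ell|/4$ for all $y\in B_\ell(x)$.
\item[(ii)] $|\nabla^j(\M_\ell g_1-\M_\ell g_2)(x)|^2\le C\ell^{-2j}\fint_{B_{2\ell}(x)}|g_1-g_2|^2$ for $0\le j\le k+1$.
\item[(iii)] If $V\ge0$ is nondecreasing and $V(2r)\le CV(r)$ for all $r\ge0$, then
\[
V(|\M_\ell g(x)|)\le C_V\fint_{B_{2\ell}(x)}V(|g|).
\]
\item[(iv)] If $g\in H^k_{\rm loc}$ and $p:=2n/(n+2)$, then
\[
|\Delta_h\nabla^k\M_\ell g(x)|^2\le C\Big(\fint_{B_{2\ell}(x)}|\Delta_h\nabla^kg|^p\Big)^{2/p}.
\]
If $g$ is also periodic, then $\|\nabla^k(g-\M_\ell g)\|\le C\ell\,[\nabla^kg]_{r_0}$.
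\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $L^2(B_1)$ onto $\PP_k$, let $\pi^\perp:=\mathrm{Id}-\pi$, and let $\mathcal S:=\{g\in L^2(B_1):|\{g\ne0\}|\le|B_1|/4\}$. If $g_1,g_2\in\mathcal S$, then $g_1-g_2$ vanishes on half of $B_1$. So \eqref{remez} gives
\[
\|\pi g_1-\pi g_2\|_{L^2(B_1)}\le C\|\pi^\perp g_1-\pi^\perp g_2\|_{L^2(B_1)} .
\]
Thus $\pi^\perp g\mapsto\pi g$ is a well defined Lipschitz map on $\pi^\perp(\mathcal S)$. Extend it, component by component, to a Lipschitz map $\Theta:L^2(B_1)\to\PP_k$. Then $\Pi:=\pi-\Theta\circ\pi^\perp$ is Lipschitz, vanishes on $\mathcal S$, and satisfies $\Pi(g+P)=\Pi g+P$. Define
\[
\M_\ell g(x):=\int\theta_\ell(x-y)\,\Pi\big(g(y+\ell\,\cdot)\big)\Big(\frac{x-y}\ell\Big)\,dy .
\]
The invariance properties and (i) are immediate, and (ii) follows by differentiating under the integral.

Suppose that $|\{|g|>t\}\cap B_{2\ell}(x)|\le|B_\ell|/4$. Then (i) and (ii), with $g_2=g1_{\{|g|>t\}}$, give $|\M_\ell g(x)|\le Ct$. If $\M_\ell g(x)\ne0$, the supposition therefore fails for $t=|\M_\ell g(x)|/(2C)$. This proves (iii).

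For (iv), apply (ii) with $g_1=g(\cdot+h)$ and $g_2=g+P$, minimize over $P\in\PP_{k-1}$, and use the Sobolev--Poincar\'e inequality. Similarly, take $g_1=g$ and $g_2\in\PP_k$ with $\nabla^kg_2=\nabla^kg(x)$. This gives
\[
|\nabla^k(g-\M_\ell g)(x)|^2\le C\fint_{B_{2\ell}}|\Delta_h\nabla^kg(x)|^2\,dh .
\]
It remains to note that $\|\Delta_hf\|\le C(1+|h|)[f]_{r_0}$ by \eqref{poinc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc} in case (B)]
\textbf{Step 1: concentration of the energy.} Choose $R_1\ge r_0$ with $\psi_{R_1}\ge\psi_*-\sigma$ and $\beta(R_1)\le\sigma$. Let $R\ge R_1$ and $E_R(u)\le\psi_*+\sigma$. Apply Proposition \ref{prop:cut} with $R_1$ in place of $R$ and $\sigma'$ in place of $\sigma$. Since $\kappa_{R_1}(\ell,L)\le C_{R_1}/(\ell L)$, we have $\mathcal E\le C_{R_1}(\sigma'+o(1))$.

We can thus fix $\sigma'\le1/4$ and $L$, depending only on $\sigma$, so that $\ell:=\sigma'L\ge R_1+30$ and $\psi_{R_1}\le\av{1_Ae_{R_1}(u)}+\sigma$. With $F:=F_\ell$, we get
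\begin{equation}\label{tight}
\av{1_{A^c}e_R(u)}\le3\sigma,\qquad\av{(A)^{2\ell}}\le C_\sigma,\qquad A\cap(F)^{4\ell}=\emptyset .
\end{equation}
Integrate \eqref{D4} in $h$. Its last term is controlled by \eqref{tight} for $|h|\le R_1$, and by $\beta(R_1)\le\sigma$ for $|h|>R_1$. This gives
\begin{equation}\label{tight2}
\int_{B_R}J(h)\av{1_S(|\Delta_h\nabla^kb|^2+|\Delta_h\nabla^kw|^2)}\,dh\le C\sigma\qquad\text{if }(S)^\ell\cap A=\emptyset .
\end{equation}

\textbf{Step 2: the competitor.} Let $z:=\M_\ell b$ if $W$ is doubling at infinity, and $z:=0$ otherwise. Let $\mathcal D$ be the set of wells at which $W$ is doubling. We will choose $\tau\in(0,1)$ small and then $\ell'$ large, both depending only on $\sigma$. With $D:=(A)^\ell\cup Y$, define for $a=\pm1$
\[
\zeta_a:=1_{\{\chi=a\}\setminus(D)^{12}}*\theta,\qquad y_a:=\begin{cases}w1_{\{\chi=a,\ |w|\le\tau\}}&\text{if }a\in\mathcal D,\\0&\text{otherwise.}\end{cases}
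\]
Then $\av{(D)^{14}}\le C_\sigma$, and $\zeta_a=1_{\{\chi=a\}}$ outside $(D)^{13}$. On $(\supp\zeta_a)^6$ we have $\chi=a$ and $u=a+w$. Set
\[
v:=u-z+\sum_{a\in\mathcal D}\zeta_a\big(\M_1w-w-\M_{\ell'}y_a\big)\in X .
\]
Equivalently,
\begin{equation}\label{vdec}
v=\chi+(b-z)+(w-\M_{\ell'}w)+q+q',
\end{equation}
where
\[
q:=\sum_{a\in\mathcal D}\zeta_a(\M_1w-w),\qquad q':=\M_{\ell'}w-\sum_{a=\pm1}\zeta_a\M_{\ell'}y_a .
\]
By \eqref{D2} and Lemma \ref{lem:med}(ii), for $j\le k+1$,
\begin{equation}\label{sup}
|\M_1w|\le C,\qquad|\nabla^j\M_{\ell'}w|\le C(\ell')^{-j},\qquad|\nabla^j\M_{\ell'}y_a|\le C\tau .
\end{equation}

\textbf{Step 3: the nonlocal term.} We show that
\begin{equation}\label{small}
[\nabla^kg]_R^2\le C\sigma\qquad\text{for }g=z,\ \M_{\ell'}w,\ q,\ q'.
\end{equation}

By Lemma \ref{lem:med}(i), $z=0$ outside $(F)^\ell$. Since $J$ is even, Lemma \ref{lem:med}(iv) and \eqref{tight2} give
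\[
[\nabla^kz]_R^2\le2\int_{B_R}J\av{1_{(F)^\ell}|\Delta_h\nabla^kz|^2}\,dh\le C\int_{B_R}J\av{1_{(F)^{3\ell}}|\Delta_h\nabla^kb|^2}\,dh\le C\sigma .
\]

Next let $G$ be the set of points $x$ with $|(A)^\ell\cap B_{2\ell'}(x)|>\sigma^{n/2}|B_{2\ell'}|$. Then $\av G\le C_\sigma$, uniformly in $\ell'$. For $x\notin G$, Lemma \ref{lem:med}(iv) and H\"older's inequality yield
\[
|\Delta_h\nabla^k\M_{\ell'}w(x)|^2\le C\fint_{B_{2\ell'}(x)}\big(\sigma+1_{\R^n\setminus(A)^\ell}\big)|\Delta_h\nabla^kw|^2 .
\]
On $G$ the left-hand side is at most $C(1\wedge|h|^2)(\ell')^{-2}$, by \eqref{sup}. Using \eqref{bounds} and \eqref{tight2}, we get $[\nabla^k\M_{\ell'}w]_R^2\le C\sigma+C_\sigma(\ell')^{-2}$.

For $x\in(\supp\zeta_a)^3$ we have $w=u-a$ on $B_3(x)$. So \eqref{poly} and Lemma \ref{lem:med}(ii) give
\[
\int_{B_1(x)}\big(|\M_1w-w|_k^2+|\nabla^{k+1}\M_1w|^2\big)\le Ce^*(x).
\]
By \eqref{tight} it follows that $\|\nabla^kq\|^2\le C\sigma$, which takes care of $|h|>1$. For $|h|\le1$, \eqref{prod} gives
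\[
\|\Delta_h\nabla^kq\|^2\le C\av{1_{A^c}|\Delta_h\nabla^ku|^2}+C\sigma|h|^2 .
\]
Thus $[\nabla^kq]_R^2\le C\sigma$.

To treat $q'$, put $w':=w-y_1-y_{-1}$. Where $|u-\chi|\le\tau$, either $w'=0$, or $\chi$ is a superquadratic well and $|w'|^2\le CW(u)$. Together with \eqref{D3}, this shows that $\|w'\|^2\le C_\tau$. Let $j\in\{k,k+1\}$. On $(D)^{14}$ we have $|\nabla^jq'|\le C(\tau+1/\ell')$, by \eqref{sup}. Near a point $x\notin(D)^{14}$ we have $q'=\M_{\ell'}w-\M_{\ell'}y_{\chi(x)}$, and hence
\[
|\nabla^jq'(x)|^2\le\frac C{(\ell')^2}\fint_{B_{2\ell'}(x)}\big(|w'|^2+|\chi-\chi(x)|^2\big).
\]
Since $\|\Delta_h\chi\|^2\le2|h|\av{|\nabla\chi|}\le C|h|$, we conclude that
\[
\|\nabla^kq'\|^2+\|\nabla^{k+1}q'\|^2\le C_\sigma(\tau+1/\ell')^2+C_\tau/\ell' .
\]
This proves \eqref{small} for small $\tau$ and large $\ell'$.

Therefore $[\nabla^kv]_R\le[\nabla^ku]_R+C\sqrt\sigma$. Moreover, \eqref{vdec}, Lemma \ref{lem:med}(iv), \eqref{bounds}, and \eqref{bquad} give $\|\nabla^kv\|\le C_\sigma$.

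\textbf{Step 4: the potential.} Suppose that $W$ is doubling at infinity. Then $V(r):=1+\max_{|s|\le r}W(s)$ is admissible in Lemma \ref{lem:med}(iii), and $V(|t|)\le C(1+W(t))$. We have $|v|\le|u|+|z|+C$ and $|b|\le|u|+1$. Also $\av{(F)^{3\ell}}\le C\av{(F)^\ell\cap(Y)^4}\le C\sigma$, by \eqref{cheb}, \eqref{D1}, and \eqref{tight}. Hence
\[
\av{1_{\{z\neq0\}}W(v)}\le C\av{1_{(F)^{3\ell}}(1+W(u))}\le C\sigma .
\]

For $a\in\mathcal D$ let $V_a(r):=\max_{|s|\le r\wedge1}W(a+s)$. This function is bounded and admissible in Lemma \ref{lem:med}(iii), and $V_a(|t|)\le CW(a+t)$ for $|t|\le1$. On $\{z=0,\ \zeta_a>0\}$ we have
\[
v=(1-\zeta_a)u+\zeta_a(a+\M_1w-\M_{\ell'}y_a).
\]
Use the doubling property where $|w|\le1$, and \eqref{Wconv} where $|w|>1$. On this set we obtain
\[
W(v)\le C\big(W(u)+V_a(|w|)+V_a(|\M_1w|)+V_a(|\M_{\ell'}y_a|)\big).
\]
Let $S_a:=\{\chi=a\}\setminus(A)^\ell$. By Lemma \ref{lem:med}(iii) and \eqref{tight}, the contribution of the set is at most
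\[
C\sigma+C\av{1_{S_a}V_a(|w|)}+CV_a(\tau)\av{(A)^\ell}.
\]
On $S_a$ we have $V_a(|w|)\le CW(u)+C1_{\{|u-\chi|>1\}\setminus(Y)^2}$. So the second term is at most $C\sigma$, by \eqref{D3} and \eqref{tight}. The third is at most $\sigma$ for small $\tau$.

At all remaining points $v=u$. Thus $\av{W(v)}\le\av{W(u)}+C\sigma$, and \eqref{goal} is proved.
\end{proof}

\section{The modification theorem}\label{s:mod}

We now turn a function that is close to a flat interface into a competitor for the truncated cell formula. Let $Q_T:=\{x:|x\cdot\nu_i|<T/2\text{ for all }i\}$.

\begin{theorem}[Modification]\label{thm:mod}
Let $R\ge r_0$, $0\le\gamma<\infty$, $T_j\to\infty$, and $u_j\in H^k_{\rm loc}(Q_{2T_j})$. Assume that $u_j(T_jx)\to\sgn(x\cdot\nu)$ in measure on $Q_1$, and that for every rational $s\in[0,1)$
\begin{equation}\label{hypmod}
\limsup_{j\to\infty}T_j^{1-n}\int_{Q_{T_j}\setminus Q_{sT_j}}e_R(u_j)\le\gamma(1-s^{n-1}).
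\end{equation}
Then for every small rational $\delta>0$ and all large $j$ there is $v_j\in X^\nu$, of period $T_j$, such that $v_j=u_j$ on $Q_{(1-5\delta)T_j}$ and
\[
\limsup_{j\to\infty}E_R(v_j)\le\gamma+C_{R,\gamma}\delta .
\]
In particular, $\psi_R(\nu)\le\gamma$.
\end{theorem}

\begin{proof}
We omit $j$, and let constants depend on $R$ and $\gamma$. Decompose $u$ as in \eqref{dec}, and put $\bar u:=\bar u^\nu$ and $Q':=Q_{(1-\delta)T}$. Fix $\eta$ with $\omega(\eta)\le\delta^2$, and let $S:=\{|u-\bar u|>\eta\}\cup\{|x\cdot\nu|\le1\}$. By \eqref{D1}--\eqref{D3} and the convergence in measure,
\[
\int_{Q'}\big(|\chi+w-\bar u|_k^2+1_S\big)=o(T^n).
\]
By averaging, there is $t\in((1-3\delta)T,(1-2\delta)T)$ such that $\Sigma_t:=(\partial Q_t)^{2R+2}$ satisfies
\begin{equation}\label{mod1}
\int_{\Sigma_t}\big(|\chi+w-\bar u|_k^2+1_S\big)=o(T^{n-1}).
\end{equation}

If $g\in H^1(Q')$ vanishes outside a set of measure $O(T^{n-1})$, the Sobolev--Poincar\'e and H\"older inequalities give $\|g\|_{L^2(Q')}\le CT^{1-1/n}\|\nabla g\|_{L^2(Q')}$. Apply this to $(\nabla^kb)*\theta$ and to $\nabla^ib$, $i<k$. In view of \eqref{poinc2} and \eqref{D4}, we find
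\begin{equation}\label{mod2}
T^{-2}\int_{Q'}|b|^2_{k,T}=o(T^{n-1}).
\end{equation}

Let $\varphi:=1_{Q_t}*\theta$. Let $\Phi\in C_c^\infty(Q_{(1-4\delta)T};[0,1])$ equal $1$ on $Q_{(1-5\delta)T}$, with $|\nabla^i\Phi|\le C_\delta T^{-i}$ for $i\le k+1$. Define
\[
v:=\bar u+\varphi(\chi+w-\bar u)+\Phi b
\]
on $V_T$, and extend it periodically. Then $e_R(v)=e_R(u)$ on $Q_{(1-6\delta)T}$. On $V_T\setminus Q'$ we have $e_R(v)=e_R(\bar u)$, which contributes at most $C\delta T^{n-1}$.

It remains to consider $D:=Q'\setminus Q_{(1-6\delta)T}$. For fixed $r$, the integrals of $e_R(u)$ and $e_R(\bar u)$ over $(D)^r$ are at most $(C\delta+o(1))T^{n-1}$, by \eqref{hypmod}. Therefore \eqref{prod}, \eqref{D4}, \eqref{mod1}, and \eqref{mod2} give
\[
\int_D\int_{B_R}J(h)|\Delta_h\nabla^kv|^2\,dhdx\le(C\delta+o(1))T^{n-1}.
\]
By \eqref{Wconv},
\[
W(v)\le W(\bar u)+CW(u)+C1_{(Y)^4}+1_{\Sigma_t}(\omega(\eta)+C1_S).
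\]
So \eqref{D1} and \eqref{mod1} give the same bound for $\int_DW(v)$.
\end{proof}

\section{Gamma liminf inequality}\label{s:inf}

\begin{theorem}[$\Gamma$-Liminf]\label{thm:inf}
Under the hypotheses of Theorem \ref{thm:main}, let $\e_j\to0^+$ and $u_j\to u$ in measure. Then, for every choice of the bases in \eqref{psi},
\[
\liminf_{j\to\infty}\F_{\e_j}(u_j)\ge\F(u).
\]
\end{theorem}

Until the continuity of $\psi$ is proved in Section \ref{s:sup}, $\F(u)$ is read as an upper integral.

\begin{proof}
We use the blow-up method of \cite{FMu}. We may assume that the energies converge to a finite limit, so that $u\in BV(\Omega;\{-1,1\})$ by Theorem \ref{thm:comp}. Let $\mu_j(B)$ be the energy $\F_{\e_j}(u_j)$ with the variable $x$ restricted to $B$. Up to a subsequence, $\mu_j$ converges weakly$^*$ to a measure $\mu$. Let $\gamma$ be the density of the absolutely continuous part of $\mu$ with respect to $\HH$ restricted to $S_u$. It suffices to show that $\gamma\ge\psi(\nu_u)$ almost everywhere on $S_u$.

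For $\HH$-a.e.\ $x_0\in S_u$, with $\nu:=\nu_u(x_0)$, we have $u(x_0+\rho x)\to\sgn(x\cdot\nu)$ in $L^1_{\rm loc}$ and $\rho^{1-n}\mu(x_0+Q_\rho)\to\gamma(x_0)<\infty$ as $\rho\to0^+$; see \cite{AFP}. Hence, for $0\le s<1$,
\[
\limsup_{\rho\to0^+}\,\limsup_{j\to\infty}\rho^{1-n}\mu_j\big(x_0+(\overline{Q_\rho}\setminus Q_{s\rho})\big)\le\gamma(x_0)(1-s^{n-1}).
\]
A diagonal argument gives a subsequence and radii $\rho_j\to0$ such that $T_j:=\rho_j/\e_j$ and $u_j(x_0+\e_j\,\cdot)$ satisfy the hypotheses of Theorem \ref{thm:mod} for every $R\ge r_0$. Thus $\gamma(x_0)\ge\psi_*(\nu)$, and $\psi_*(\nu)=\psi(\nu)$ by Theorem \ref{thm:trunc}.
\end{proof}

\section{Gamma limsup inequality}\label{s:sup}

Fix $\e_j\to0^+$, and let $\F''$ be the upper $\Gamma$-limit of $\F_{\e_j}$ in $L^2(\Omega)$. It is lower semicontinuous.

\begin{theorem}[$\Gamma$-Limsup]\label{thm:sup}
Under the hypotheses of Theorem \ref{thm:main}, $\psi$ has the properties stated there, and $\F''(u)\le\F(u)$ for every $u\in BV(\Omega;\{-1,1\})$.
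\end{theorem}

We begin with polyhedral interfaces, for which \eqref{W1}--\eqref{J} suffice.

\begin{lemma}\label{lem:polyh}
Let $P$ be a bounded polyhedron whose boundary is triangulated by $(n-1)$-simplices $S_1,\dots,S_N$ with inner normals $\nu^i$, and let $u:=2\cdot1_P-1$. Then, for every choice of the bases in \eqref{psi},
\[
\F''(u)\le\sum_{i=1}^N\psi(\nu^i)\,\HH(S_i\cap\overline\Omega).
\]
\end{lemma}

\begin{proof}
Fix $x_i\in S_i$ and $v_i\in X^{\nu^i}$ with $E(v_i)<\infty$. Constants may depend on $P$ and the $v_i$.

Given $\delta>0$, take closed simplices $S_i'$ in the relative interior of $S_i$ with $\HH(\partial P\setminus\bigcup_iS_i')<\delta$. Choose $\varphi_i\in C_c^\infty(\R^n;[0,1])$ with disjoint supports, such that $\varphi_i=1$ near $S_i'$ and $u(x)=\sgn((x-x_i)\cdot\nu^i)$ a.e.\ near $\supp\varphi_i$. Set
\[
U_\e(x):=(u(\e\,\cdot)*\theta)(x)+\sum_i\varphi_i(\e x)\,(v_i-\bar u^{\nu^i})(x-x_i/\e).
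\]
Then $U_\e=u(\e\,\cdot)$ outside $(\partial P/\e)^C$. For small $\e$, periodicity, \eqref{Wconv}, and \eqref{prod} give
\[
\int_B|U_\e|_k^2\le C,\qquad\int_Be_R(U_\e)\le C_R
\]
on every unit ball $B$, with constants independent of $\delta$. Consequently $u_\e:=U_\e(\cdot/\e)\to u$ in $L^2(\Omega)$, and $\int_{\R^n}|\nabla^kU_\e|^2\le C\e^{1-n}$.

The interactions at distances larger than $R\e$ thus contribute at most $C\beta(R)$ to $\F_\e(u_\e)$. Within any fixed distance of $S_i'/\e$, the function $U_\e$ is a translate of $v_i$ for small $\e$. The rest of the support of $e_R(U_\e)$ is covered by $(C_R\delta+o(1))\e^{1-n}$ unit balls. Counting period cells, we obtain
\[
\F''(u)\le\sum_iE(v_i)\,\HH(S_i\cap\overline\Omega)+C_R\delta+C\beta(R).
\]
Let $\delta\to0$, then $R\to\infty$, and take the infimum over the $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
The function $\psi$ does not depend on $\Omega$, so we first take $\Omega=B_1$ and $u=\sgn(x\cdot\nu)$. Apply Theorem \ref{thm:inf} with one basis and Lemma \ref{lem:polyh} with another. This shows that $\psi(\nu)$ is independent of the basis. Lemma \ref{lem:polyh} and Theorem \ref{thm:comp}(i) show that $\psi(\nu)\ge c$.

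Extend $\psi$ by positive homogeneity, and let $\nu=p_1+p_2$ with $p_1,p_2$ linearly independent. The half-space $\{x\cdot\nu>0\}$ is a limit of sawtooth sets whose faces have inner normals $p_i/|p_i|$ and area $|p_i|$ per unit area of the flat interface. Theorem \ref{thm:inf}, Lemma \ref{lem:polyh}, and the lower semicontinuity of $\F''$ give $\psi(\nu)\le\psi(p_1)+\psi(p_2)$. For linearly dependent vectors this inequality is trivial. So $\psi$ is convex and finite, hence continuous.

Now let $\Omega$ and $u\in BV(\Omega;\{-1,1\})$ be arbitrary. By \cite[Lemma 3.1]{Ba}, there are bounded polyhedra $P_i$ with $\HH(\partial P_i\cap\partial\Omega)=0$ such that $u_i:=2\cdot1_{P_i}-1\to u$ in $L^2(\Omega)$ and $\HH(\partial P_i\cap\Omega)\to\HH(S_u)$. Since $\psi$ is continuous, Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives $\F(u_i)\to\F(u)$. Lemma \ref{lem:polyh} and the lower semicontinuity of $\F''$ yield $\F''(u)\le\F(u)$.
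\end{proof}

Theorems \ref{thm:inf} and \ref{thm:sup} together prove Theorem \ref{thm:main}.

\begin{remark}\label{rem:end}
Assume only \eqref{W1}--\eqref{J}. Lemma \ref{lem:polyh}, the bound $\psi\le C$, and the same approximation give $\F''(u)\le C\HH(S_u)$. Theorem \ref{thm:comp}(i) bounds the lower $\Gamma$-limit from below by $c\HH(S_u)$. The full conclusion of Theorem \ref{thm:main} holds whenever $\psi_*=\psi$, an equality that we have proved only in cases (A)--(C).
\end{remark}

\end{document}
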